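\documentclass[prd,amsfonts,amssymb,amsmath]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\proofend}{\hfill$\square$}

\begin{document}

\title{Nonlinear Stability and Radiation Damping of Dyonic Thin-Shell Wormholes in Low-Energy String Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The stability of dilatonic thin-shell wormholes has been tested by moving the throat through a frozen exterior. This is not justified in general, because a moving throat emits dilaton waves. In this paper we treat the full spherically symmetric Einstein-Maxwell-dilaton equations, coupled to a fluid shell that joins two dyonic black hole exteriors. We find a $2\times2$ matrix $H$, given in closed form, that decides nonlinear stability whenever $\det H\neq0$. If $H$ is positive definite, every small spherical perturbation, mirror symmetric or not, exists for all time and stays small. If also $H_{12}\neq0$, the oscillations are radiated away and the solution converges to a static wormhole. If $H$ has a negative eigenvalue, the wormhole is nonlinearly unstable. The usual potential test checks only $H_{11}>0$ and is not sufficient. For shells coupled exponentially to the dilaton, the linear barotropic gas is always unstable, while the Chaplygin and logarithmic gases have explicit stability domains. Near an extremal horizon the threshold for the squared sound speed is $2|QP|/(|Q|+|P|)^2$, so causal shells with arbitrarily small sound speed can be asymptotically stable.
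\end{abstract}

\maketitle

\section{Introduction}

A traversable wormhole in general relativity needs exotic matter \cite{MT}. Visser confined this matter to a surface by gluing two black hole exteriors along a thin shell \cite{Visser,Israel}. In vacuum and electrovacuum, Birkhoff's theorem keeps the exteriors static while the shell moves. The throat radius then obeys $\dot a^2+V(a)=0$, and the sign of $V''$ decides radial stability \cite{PV,ER}.

Thin-shell wormholes were carried over to Einstein-Maxwell-dilaton (EMD) theory by Eiroa and Simeone \cite{ES}, and the potential test was applied to them in \cite{Eiroa,GLV}. \"Ovg\"un and Jusufi \cite{OJ} constructed the dyonic thin-shell wormhole (DTSW). They plotted the regions $V''>0$ for a linear barotropic gas (LBG), a Chaplygin gas (CG) and a logarithmic gas (LogG), and argued that the charges enlarge these regions. All these stability analyses keep the exterior static, an assumption stated explicitly in \cite{Eiroa}. But the dilaton has a spherical radiative mode, and it has its own junction condition \cite{CR}. A recent study of scalar-tensor wormholes imposes the scalar junction condition and still keeps the exterior static \cite{EFK}. The closest work we know with a dynamical exterior is that of Tangphati et al.\ \cite{Tang}. They solve the linearized shell and bulk equations numerically in Einstein-scalar-Gauss-Bonnet gravity and find instabilities.

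Here we settle the spherical stability problem for the DTSW with no linearization and no frozen field, apart from the borderline case $\det H=0$. Theorem~\ref{main} gives a sharp criterion for nonlinear stability. It also shows that the throat comes to rest, which cannot happen in the potential picture \cite{Eiroa}. To our knowledge this is the first proof of nonlinear asymptotic stability, within spherical symmetry, for an asymptotically flat thin-shell wormhole.

Several of our tools are borrowed. Assigning to a sphere the mass of its static extension is Bartnik's idea \cite{Bartnik}; its evolution is studied in \cite{MM}. The identity that makes this mass monotone is a completion of the square of Weierstrass--Bogomolny type. The evolution along outgoing cones follows Christodoulou \cite{Chr}. The decay argument combines a Morawetz multiplier \cite{Mor} with LaSalle's invariance principle \cite{LaS}. The damping mechanism is that of Lamb's oscillator attached to a string \cite{Lamb}.

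Section II reviews the black holes and builds a monotone mass from their static deformations. Section III constructs the wormhole and computes $H$. Section IV proves the stability theorem and applies it to the three gases. Section V states our conclusions and their limits.

\section{Dyonic Black Holes and a Monotone Mass in the EMD Theory}

The bulk action is
\begin{equation}
S=\frac1{16\pi}\int d^4x\sqrt{-g}\,\left(R_g-2(\partial\phi)^2-e^{-2\phi}\mathcal F_{\mu\nu}\mathcal F^{\mu\nu}\right).
\end{equation}
We absorb the asymptotic value of $\phi$ into the electric and magnetic charges $Q,P$, so that $\phi\to0$ at infinity. For a spherical metric $g_{ab}dx^adx^b+r^2d\Omega^2$, define the Misner-Sharp mass $\mu$ by $|\nabla r|^2=F=1-2\mu/r$, and put $W=Q^2e^{2\phi}+P^2e^{-2\phi}$. After solving the Maxwell equations one is left with
\begin{equation}
\nabla_a\nabla_br=\Big(\frac{\mu}{r^2}-\frac{W}{2r^3}\Big)g_{ab}-r\Big(\nabla_a\phi\nabla_b\phi-\tfrac12g_{ab}|\nabla\phi|^2\Big),\qquad
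\nabla^a(r^2\nabla_a\phi)=\frac{W_\phi}{2r^2}.\label{cov}
\end{equation}
The angular Einstein equation follows from the Bianchi identity.

Where $F>0$, take null coordinates with $\lambda=\partial_vr>0$ and $\nu=\partial_ur<0$, so that $g_{ab}dx^adx^b=4\lambda\nu F^{-1}du\,dv$. Then $D=\lambda^{-1}\partial_v$ and $\bar D=\nu^{-1}\partial_u$ are the $r$-derivatives along outgoing and ingoing rays. With $y=r\phi$, $w=Dy$ and $\bar w=\bar Dy$, Eqs.~\eqref{cov} become
\begin{equation}
D\mu=G(w),\quad \bar D\mu=G(\bar w),\quad \bar Dw=K(w),\quad D\bar w=K(\bar w),\quad \partial_u\lambda=\partial_v\nu=k\lambda\nu,\label{null}
\end{equation}
where
\begin{equation}
G(w)=\frac{W}{2r^2}+\frac F2(w-\phi)^2,\qquad K(w)=-k(w-\phi)+\frac{W_\phi}{2Fr^3},\qquad k=\frac{2\mu r-W}{Fr^3}.
\end{equation}

The dyonic black hole \cite{GM,KLOPP} used in \cite{OJ} is
\begin{equation}
ds^2=-f\,dt^2+\frac{d\rho^2}{f}+h\,d\Omega^2,\qquad h=\rho^2-\Sigma^2,\qquad f=\frac{(\rho-\rho_1)(\rho-\rho_2)}{h},\qquad e^{2\phi}=\frac{\rho-\Sigma}{\rho+\Sigma},\label{bh}
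\end{equation}
with $2Q^2=(\rho_1+\Sigma)(\rho_2+\Sigma)$ and $2P^2=(\rho_1-\Sigma)(\rho_2-\Sigma)$. Here $\Sigma$ is the dilaton charge, $\rho_2\ge\rho_1\ge|\Sigma|$, and the mass is $M=(\rho_1+\rho_2)/2>0$. Extremal and singly charged solutions are included. A subscript $0$ marks this background, and a prime denotes $d/d\rho$. For $\rho>\rho_2$ we define
\begin{equation}
x=\rho-M,\qquad c=\frac{\rho_2-\rho_1}2,\qquad s=\frac1{2c}\ln\frac{\rho-\rho_1}{\rho-\rho_2},\qquad L=\frac{xs-1}{c^2},\qquad
J=s+\frac{\rho_1\rho_2}{\rho}L.\label{J}
\end{equation}
At $c=0$ these are understood as limits, $s=1/x$ and $L=s^2/3$. Note that $fh=x^2-c^2$ and $x=c\coth cs$. Thus $L$ is a positive increasing function of $s$, and $s$ decreases with $\rho$. It follows that
\begin{equation}
J>0,\qquad J'<0.\label{Jsign}
\end{equation}

Fix a radius $a>\rho_2$, put $R_0=\sqrt{h(a)}$, and for small $\delta>0$ let
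\[
\mathcal T=\{(r,y,\mu):\ r\ge R_0-\delta,\ |y-y_0(r)|\le\delta,\ |\mu-\mu_0(r)|\le\delta\}.
\]

\begin{lemma}\label{mass}
Through each point of $\mathcal T$ passes exactly one asymptotically flat static solution close to \eqref{bh} with the same $Q,P$. Let $\M$ be its mass and $w_*=r^{-2}\hat w$ its slope $dy/dr$. Then $\M$ and $\hat w$ are smooth functions of $(1/r,y,\mu)$ up to $1/r=0$, and $A=\M_\mu$ lies between two positive constants. For any solution of \eqref{null} with values in $\mathcal T$, the fields $\chi=w-w_*$ and $\bar\chi=\bar w-w_*$ obey
\begin{gather}
D\M=\tfrac12AF\chi^2,\qquad \bar D\M=\tfrac12AF\bar\chi^2,\label{mono}\\
\bar D\chi=-k\chi-r^{-2}(\beta_1\bar\chi+\beta_2\bar\chi^2),\qquad D\bar\chi=-k\bar\chi-r^{-2}(\beta_1\chi+\beta_2\chi^2),\label{transp}
\end{gather}
with $r^2k$, $\beta_1$ and $\beta_2$ bounded.
\end{lemma}

\noindent\textit{Proof.} Put $z=d\phi/dr$, $\varsigma=r^2z$ and $X=1/r$. The static equations are
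\[
\phi_X=-\varsigma,\qquad F\varsigma_X=(2\mu-XW)\varsigma-\tfrac12W_\phi,\qquad \mu_X=-\tfrac12(W+F\varsigma^2).
\]
They are regular at $X=0$, where we prescribe $(\phi,\varsigma,\mu)=(0,\tilde\Sigma,\tilde M)$. So $\mu$, $y=\phi/X$ and $r^2\,dy/dr=-y_X$ are analytic in $(X,\tilde M,\tilde\Sigma)$. We must invert the map $(\tilde M,\tilde\Sigma)\mapsto(y,\mu)$ at fixed $X$.

For a variation within this family at fixed $r$, let $\Theta=\delta\mu-r^2Fz\,\delta\phi$. The static equations give $d(r^2Fz)/dr=W_\phi/2r^2-r^3Fz^3$, and hence $d\Theta/dr=-rz^2\Theta$. Since $\Theta\to\delta\tilde M$ at infinity,
\begin{equation}
\delta\tilde M=A\,(\delta\mu-r^2Fz\,\delta\phi),\qquad A=\exp\Big(-\int_r^\infty rz^2dr\Big).\label{first}
\end{equation}

Next we vary $\tilde\Sigma$ at fixed $\tilde M$. Write the static metric as
\[
-e^{2U}dt^2+e^{-2U}\Big(\frac{\tilde c^4ds^2}{\sinh^4\tilde cs}+\frac{\tilde c^2d\Omega^2}{\sinh^2\tilde cs}\Big).
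\]
The field equations are then $U_{ss}=e^{2U}W$, $\phi_{ss}=\frac12e^{2U}W_\phi$ and $U_s^2+\phi_s^2-e^{2U}W=\tilde c^2$ \cite{FGK}. They split into two Liouville equations for $U\pm\phi$. With $Q_+=Q$ and $Q_-=P$, the solution is
\[
Y_\pm\equiv e^{-(U\pm\phi)}=\cosh c_\pm s+(\tilde M\pm\tilde\Sigma)\frac{\sinh c_\pm s}{c_\pm},\qquad c_\pm^2=(\tilde M\pm\tilde\Sigma)^2-2Q_\pm^2,\qquad 2\tilde c^2=c_+^2+c_-^2 .
\]
The black hole has $c_\pm=\tilde c=c$ and $Y_\pm=(\rho\pm\Sigma)\sinh(cs)/c$. Differentiating there with respect to $\tilde\Sigma$ at fixed $s$ and $\tilde M$ gives
\[
\delta\ln Y_\pm=\pm\Big(s+\frac{2Q_\pm^2L}{\rho\pm\Sigma}\Big),\qquad \delta\ln\frac{\sinh\tilde cs}{\tilde c}=\Sigma L .
\]
Now $2Q_\pm^2/(\rho\pm\Sigma)=(\rho\mp\Sigma)(f-1)+2M$. Therefore $\delta\phi=-s-L(\rho f-\rho+2M)$ and $\delta\ln r=-\Sigma Lf$. On the background $d\phi/d\ln r=\Sigma/\rho$, so at fixed $r$
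\begin{equation}
\partial\phi/\partial\tilde\Sigma=\delta\phi-(\Sigma/\rho)\,\delta\ln r=-J.\label{jac}
\end{equation}

Suppose $\delta\phi=\delta\mu=0$ at some radius. Then \eqref{first} gives $\delta\tilde M=0$, and \eqref{jac} with \eqref{Jsign} gives $\delta\tilde\Sigma=0$. At $X=0$ the map is $(y,\mu)=(-\tilde\Sigma,\tilde M)$. The Jacobian is thus nonzero on a compact interval of $X$, and the inverse function theorem yields $\M$ and $\hat w$. By \eqref{first}, $\M_\mu=A$ and $\M_y=-AF(w_*-\phi)$.

The derivative $D\M=\M_r+\M_yw+AG(w)$ is a quadratic polynomial in $w$ with leading coefficient $AF/2$. It vanishes at $w=w_*$, because $\M$ is constant along static solutions. Its slope there is $\M_y+AF(w_*-\phi)=0$. This proves the first of \eqref{mono}, and the second is identical.

Finally, the static equation says $(\partial_r+w_*\partial_y+G(w_*)\partial_\mu)w_*=K(w_*)$. Subtracting $\bar Dw_*=(\partial_r+\bar w\partial_y+G(\bar w)\partial_\mu)w_*$ from $\bar Dw=K(w)$ gives the first of \eqref{transp}, with $\beta_1=\hat w_y+F(w_*-\phi)\hat w_\mu$ and $\beta_2=F\hat w_\mu/2$. The second follows in the same way. \proofend

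\section{Construction of the DTSW with a Dynamical Dilaton}

We glue two regions $r\ge R(\tau)$, labelled $i=1,2$, along a timelike shell with proper time $\tau$. The induced metric and $\phi$ are continuous. The shell is neutral, so the electric and magnetic fluxes pass through it. It carries a fluid with action $-\int\sigma(n,\phi)\,d\mathrm{vol}$, where $\sigma$ is smooth and $n\propto R^{-2}$ is the density of a fixed number of particles. The pressure is $p=n\sigma_n-\sigma$. It is convenient to use
\begin{equation}
B(R,\phi)=-2\pi R^2\sigma,\qquad B_R=4\pi Rp .
\end{equation}

Take on side $i$ the unit normal pointing into that side. Let $\Pi_i/R$ and $\eta_i$ be the normal derivatives of $r$ and $\phi$, and let $\kappa_i$ be the normal acceleration of the shell. Then $\Pi_i=R\sqrt{F_i+\dot R^2}$. The Israel conditions and the jump condition for the dilaton, $\eta_1+\eta_2=4\pi\sigma_\phi$, read
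\begin{align}
\Pi_1+\Pi_2&=2B,\label{J1}\\
R^2(\eta_1+\eta_2)&=-2B_\phi,\label{J2}\\
\textstyle\sum_i(R\kappa_i+\Pi_i/R)&=2B_R.\label{J3}
\end{align}
Projecting the first of Eqs.~\eqref{cov} on the shell gives
\begin{gather}
\kappa_i\Pi_i/R=\ddot R+g_i,\qquad g_i=\frac{\mu_i}{R^2}-\frac{W}{2R^3}+\frac R2(\dot\phi^2+\eta_i^2),\label{K1}\\
\dot\Pi_i=\dot R\,(R\kappa_i+\Pi_i/R)-R^2\dot\phi\,\eta_i .\label{K2}
\end{gather}
By \eqref{K2}, conditions \eqref{J2} and \eqref{J3} propagate the constraint \eqref{J1}.

Let $\hat\Pi(R,\phi,\tilde M)$ be the value of $R\sqrt F$ on the static solution of mass $\tilde M$ through $(R,\phi)$. Write $z_*=(w_*-\phi)/r$. Equation \eqref{first} and the static equation for $\mu$ give
\begin{equation}
\hat\Pi_{\tilde M}=-\frac{R}{A\hat\Pi}<0,\qquad \hat\Pi_\phi=-R\hat\Pi z_*,\qquad \hat\Pi_R=R\kappa+\frac{\hat\Pi}R,\label{dPi}
\end{equation}
where $\kappa$ is the acceleration \eqref{K1} of a shell at rest in that solution. Let $M_i(\tau)$ be the value of $\M$ on side $i$ of the throat. For a moving shell we then have
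\begin{equation}
\Pi_i^2=\hat\Pi(R,\phi,M_i)^2+R^2\dot R^2.\label{PiM}
\end{equation}
By \eqref{dPi}, a static wormhole with masses $M_1,M_2$ is exactly a point $(R,\phi)$ at which
\begin{equation}
\hat\Pi(R,\phi,M_1)+\hat\Pi(R,\phi,M_2)-2B(R,\phi)\label{crit}
\end{equation}
vanishes together with its gradient.

On the black hole \eqref{bh} one finds $\hat\Pi=\rho\sqrt f$, $\hat\Pi_R=x/\sqrt{fh}$ and $\hat\Pi_\phi=-\Sigma\sqrt f$. The DTSW is made of two copies of $\rho\ge a$. It is therefore a solution if and only if, at $\rho=a$,
\begin{equation}
\sigma_0=-\frac{a\sqrt f}{2\pi h},\qquad p_0=\frac{x}{4\pi h\sqrt f},\qquad \sigma_\phi=\frac{\Sigma\sqrt f}{2\pi h}.\label{eq}
\end{equation}
The first two conditions are those of \cite{OJ}. The third shows that a shell which does not couple to the dilaton can support the DTSW only if $\Sigma=0$. We assume \eqref{eq} from now on.

Describe the throat by $q=(\rho-a,\xi)$, where $R=\sqrt{h(\rho)}$ and $\phi=\phi_0(R)+\xi$. Let $\mathcal B(\rho,\xi)$ denote $B$ in these coordinates. We define $H$ as the Hessian of $\hat\Pi(\cdot,M)-B$ at $q=0$.

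The only derivative not yet known is $\hat\Pi_{\phi\phi}$. Varying $\hat\Pi_\phi=-R\hat\Pi z_*$ and using \eqref{jac} gives $\hat\Pi_{\phi\phi}=-Rz_*\hat\Pi_\phi-R\hat\Pi\,d\ln J/dr$. Hence, at $\rho=a$,
\begin{equation}
H_{11}=(\rho\sqrt f)''-\mathcal B_{\rho\rho},\qquad
H_{12}=-\Sigma(\sqrt f)'-\mathcal B_{\rho\xi},\qquad
H_{22}=\sqrt f\Big(\frac{\Sigma^2}{a}-\frac{hJ'}J\Big)-\mathcal B_{\xi\xi}.\label{H}
\end{equation}

The potential of \cite{Eiroa,OJ}, with $\sigma$ evaluated on the frozen dilaton profile, is $V=f-\mathcal B(\rho,0)^2/\rho^2$. Thus
\begin{equation}
V''(a)=2\sqrt f\,H_{11}/a .\label{V}
\end{equation}
The potential test sees one entry of $H$, whereas positivity of $H$ requires $H_{22}>0$ and $H_{11}>H_{12}^2/H_{22}$.

\section{Stability Analysis}

We pose data on the two outgoing light cones that leave the throat at $\tau=0$. The data consist of values $\zeta=(R,\dot R,\phi,\mu_1,\mu_2)$ on the throat satisfying \eqref{J1}, and two $C^2$ profiles $y_i(r)$ on $r\ge R$. We require $y_i(R)=R\phi$, and that $r^{3/2}(|\partial_ry_i|+|\partial_r^2y_i|)$ be bounded. No relation between the two sides is assumed beyond this. On the cones leaving the throat at time $\tau$, the distance from the DTSW is measured by
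\begin{equation}
\eps(\tau)=|q|+|\dot R|+\sum_{i=1,2}\Big(|\mu_i-\mu_0(R_0)|_{\rm throat}+\sup_{r\ge R}r^{3/2}|\partial_r(y_i-y_0)|\Big).
\end{equation}
Integrating $\partial_ry=w$ and $\partial_r\mu=G(w)$ shows that, for small $\eps$,
\begin{equation}
|y_i-y_0|+|\mu_i-\mu_0|+r^{3/2}|\chi_i|\le C\eps\label{tube}
\end{equation}
on the whole cone. Here and below, $C$ depends only on the background and on the function $\sigma$.

\begin{theorem}\label{main}
Consider a DTSW satisfying \eqref{eq}, with $H$ given by \eqref{H}.

(i) Let $H$ be positive definite. If $\eps(0)$ is small enough, the solution exists for all $\tau\ge0$ and $\eps(\tau)\le C\eps(0)$. In particular $F$ stays bounded away from zero on both sides, and the wormhole remains traversable.

(ii) If in addition $H_{12}\ne0$, the solution converges to a static wormhole. That is, $\dot R\to0$, the throat values $R$ and $\phi$ converge, and
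\[
\sup_{r\ge R}\big(|y_i-y_i^\infty|+|\mu_i-\mu_i^\infty|\big)\to0\qquad(\tau\to\infty),
\]
where $(y_i^\infty,\mu_i^\infty)$ are the two exteriors of that wormhole.

(iii) Let $\det H\ne0$ and let $H$ have a negative eigenvalue. Then there is $\delta_*>0$, and there are mirror symmetric data with arbitrarily small $\eps(0)$, for which $|q|+|\dot R|$ exceeds $\delta_*$ at a finite time.
\end{theorem}

The limit in (ii) belongs to the general static family of Lemma~\ref{mass}. Its two masses may differ, and its exteriors need not be black hole exteriors.

\subsection{Evolution and a priori estimates}

Let $\delta_0$ be so small that $\eps\le2\delta_0$ places both cones inside $\mathcal T$. We shall decrease $\delta_0$ finitely many times, which does not affect the constants $C$.

\begin{lemma}\label{local}
Data with $\eps(0)<\delta_0$ determine a unique solution, for which $\eps(\tau)$ is continuous. The solution can be continued as long as $\eps\le\delta_0$.
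\end{lemma}

\noindent\textit{Proof.} Set $u=\tau$ on the throat, which fixes $\nu=(\dot R-\Pi_i/R)/2$ there. Use the coordinates $\tau$ and $\ell=r-R(\tau)\ge0$ on each side. Given $\zeta$ and $w$, the equations $\partial_ry=w$, $\partial_r\mu=G(w)$ and $\partial_r\nu=k\nu$ determine $y,\mu,\nu$ on each cone. The field $w$ evolves by
\begin{equation}
\partial_\tau w+(\nu-\dot R)\,\partial_\ell w=\nu K(w).\label{red}
\end{equation}
On the throat,
\begin{equation}
\frac{\dot\phi+\eta_i}{\dot R+\Pi_i/R}=\frac{w_i-\phi}R,\qquad
\frac{\dot\phi-\eta_i}{\dot R-\Pi_i/R}=\frac{\bar w_i-\phi}R.\label{refl}
\end{equation}
The first relation and \eqref{J2} determine $\dot\phi$ and $\eta_i$. The second then gives $\bar w_i$. Equations \eqref{J3} and \eqref{K1} give $\ddot R$, and
\[
2\dot\mu_i=(\dot R+\Pi_i/R)\,G(w_i)+(\dot R-\Pi_i/R)\,G(\bar w_i).
\]
So $\zeta$ obeys a smooth ordinary differential equation driven by $w_i(\tau,0)$. Since $\nu-\dot R<0$ at $\ell=0$, the characteristics of \eqref{red} leave the domain there and no boundary condition is needed.

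Put $\|w\|=\sup(1+\ell)^{3/2}|w|$. For $(\zeta,w)$ near the background in this norm, $y,\mu,\nu$ are bounded and depend on $(\zeta,w)$ in a Lipschitz way. Also $k$ and $\partial_\ell\nu$ are $O(r^{-2})$, and $K(w)$ is $O(r^{-3})$.

We iterate by inserting the previous iterate into the coefficients and right-hand sides, and then integrating \eqref{red} along characteristics together with the equation for $\zeta$. For a short time the iteration preserves closeness to the data and a bound on $\|\partial_\ell w\|$. It contracts in $\sup_\tau(|\zeta|+\|w\|)$. Indeed, the only derivative term in the difference of two equations is $\partial_\ell w$ times the difference of the speeds. This gives existence and uniqueness.

The derivative $\partial_\ell w$ obeys a linear transport equation whose coefficients and source are continuous and are controlled by $\zeta$ and $\|w\|$. Hence it is continuous, and $\|\partial_\ell w\|$ stays finite on finite time intervals on which $\eps\le\delta_0$. This gives the continuation statement and, through \eqref{red}, the continuity of $\eps$.

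It remains to recover the other field equations. Let $v$ label the characteristics. Then $\partial_u\lambda=\partial_v\nu=k\lambda\nu$, and
\[
\partial_u\partial_vy=\lambda\nu\,(k\phi+W_\phi/2Fr^3),
\]
which yields $D\bar w=K(\bar w)$. Cross differentiation shows that $\mathcal C=\partial_u\mu-\nu G(\bar w)$ satisfies $D\mathcal C=-(w-\phi)^2\mathcal C/r$. It vanishes on the throat by the equation for $\dot\mu_i$, and so it vanishes everywhere. Thus all of \eqref{null} hold, and \eqref{K2} preserves \eqref{J1}. \proofend

\medskip
Let $E_i$ be the limit of $\M$ at infinity on the initial cone of side $i$; this is the initial Bondi mass. Put $\Lambda_i(\tau)=E_i-M_i(\tau)$.

\begin{lemma}\label{apriori}
Suppose $\eps\le\delta_0$ on $[0,\tau_1)$. Then on this interval $\Lambda_i\ge0$ and
\begin{equation}
\eps(\tau)\le C\hat\eps,\qquad \hat\eps=\eps(0)+\sup_{[0,\tau]}\big(|q|+|\dot R|+\sqrt{\Lambda_1}+\sqrt{\Lambda_2}\big),\label{boot}
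\end{equation}
with $C$ independent of $\tau_1$. If $\tau_1=\infty$, then on each side
\begin{equation}
\int_0^\infty(\chi^2+\bar\chi^2)\big|_{\rm throat}\,d\tau+\int_0^\infty\!d\tau\int_R^\infty\frac{\chi^2}{r^2}\,dr<\infty.\label{mor}
\end{equation}
\end{lemma}

\noindent\textit{Proof.} By \eqref{mono}, $\M$ is nondecreasing in $v$ and nonincreasing in $u$. Each point of the cone $\tau$ is joined to the throat by an outgoing ray and to the initial cone by an ingoing ray. Hence $M_i(\tau)\le\M\le E_i$ on that cone, and along these two rays
\begin{equation}
\int\chi^2\,dr\le C\Lambda_i(\tau),\qquad \int\bar\chi^2\,|dr|\le C\Lambda_i(\tau).\label{flux}
\end{equation}
Since $|E_i-M|\le C\eps(0)$, we also have $|\M-M|\le C\hat\eps$.

Integrate the first of \eqref{transp} inward from the initial cone. Using \eqref{tube} at $\tau=0$, the Cauchy-Schwarz inequality and \eqref{flux}, we get
\[
|\chi|\le C\eps(0)\,r^{-3/2}+C\int_r r^{-2}(|\bar\chi|+\bar\chi^2)\,dr\le C\hat\eps\,r^{-3/2}.
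\]
Along the cone,
\begin{equation}
\partial_r(y-y_0)=\chi+r^{-2}\big[\hat w(1/r,y,\mu)-\hat w(1/r,y_0,\mu_0)\big],\qquad |\mu-\mu_0|\le C(|y-y_0|+|\M-M|).\label{gron}
\end{equation}
At the throat $y-y_0=R\xi$. Gronwall's inequality gives $|y-y_0|\le C\hat\eps$, and then \eqref{gron} gives \eqref{boot}.

By \eqref{refl}, $\bar\chi$ is bounded on the throat. The second of \eqref{transp} then bounds it everywhere. It follows from \eqref{null} and \eqref{transp} that, for some constant $C_0>0$,
\[
|\partial_u(\lambda\chi^2)|+|\partial_v(|\nu|\bar\chi^2)|\le C_0\,r^{-2}\lambda|\nu|\,(\chi^2+\bar\chi^2).
\]
With the weight $j=e^{-2C_0/r}$ we obtain
\[
\partial_u(j\lambda\chi^2)-\partial_v(j|\nu|\bar\chi^2)\le-C_0\,j\,r^{-2}\lambda|\nu|\,(\chi^2+\bar\chi^2).
\]
Integrate this over the triangle bounded by the initial cone, the throat and an ingoing ray. The result is
\[
\int_{\rm throat}j\,(\lambda\chi^2dv+|\nu|\bar\chi^2du)+C_0\iint\frac{j\lambda|\nu|}{r^2}(\chi^2+\bar\chi^2)\,du\,dv
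\le\int_{u=0}j\chi^2dr+\int_{\rm ray}j\bar\chi^2|dr| .
\]
The right side is bounded by \eqref{flux}, uniformly in the ray. The functions $j$ and $|\nu|$, and $\lambda\,dv/d\tau=(\dot R+\Pi_i/R)/2$ on the throat, lie between positive constants. In particular every ingoing ray reaches the throat, so the triangles exhaust the region. This proves \eqref{mor}. \proofend

\begin{lemma}\label{limit}
Suppose $\eps\le\delta_0$ for all $\tau\ge0$. Then each $M_i(\tau)$ has a limit $M_i^\infty$. Every sequence $\tau_n\to\infty$ has a subsequence along which $\zeta(\tau_n+\cdot)$ converges locally uniformly. The limit solves the throat equations on $\mathbb R$ with $\chi_i=\bar\chi_i=0$ and $M_i=M_i^\infty$. If $H_{12}\ne0$ and $\delta_0$ is small, every such limit is constant.
\end{lemma}

\noindent\textit{Proof.} By \eqref{mono}, $|\dot M_i|\le C(\chi_i^2+\bar\chi_i^2)$, which is integrable by \eqref{mor}. On the throat, $\dot\zeta$ and $\bar\chi_i$ are smooth functions of $(\zeta,\chi_1,\chi_2)$. The translates of $\zeta$ are therefore bounded and equicontinuous, while the translates of $\chi_i$ and $\bar\chi_i$ tend to zero in $L^2_{\rm loc}$. The Arzel\`a-Ascoli theorem gives the limit.

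For the limit, \eqref{refl} gives $\dot\phi=z_{*i}\dot R$ and $\eta_i=z_{*i}\Pi_i/R$. By \eqref{dPi} and \eqref{PiM}, condition \eqref{J2} becomes
\begin{equation}
\mathcal G(R,\phi,\dot R^2)\equiv\sum_i\hat\Pi_\phi\sqrt{1+R^2\dot R^2/\hat\Pi^2}\;\Big|_{\tilde M=M_i^\infty}-2B_\phi=0 .\label{G}
\end{equation}
Differentiating in $\tau$, we find
\[
\dot R\,\big(\mathcal G_R+z_{*1}\mathcal G_\phi+2\ddot R\,\mathcal G_{\dot R^2}\big)=0 .
\]
Since $\ddot R=O(\delta_0)$, the bracket equals $2H_{12}R_0/a+O(\delta_0)$, which is nonzero. Hence $\dot R=\dot\phi=0$. \proofend

\subsection{Proof of the stability theorem}

Put $m_i=M_i-M$ and $|m|=|m_1|+|m_2|$. Let $\alpha=-\hat\Pi_{\tilde M}>0$ and $\alpha_1=R_0^2/\hat\Pi>0$, both evaluated on the background. Inserting \eqref{PiM} in \eqref{J1} and expanding gives
\begin{equation}
\alpha(m_1+m_2)=q^THq+\alpha_1\dot R^2+O\big(|q|^3+|\dot R|^3+|m|(|q|+|\dot R|+|m|)\big).\label{energy}
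\end{equation}

\textit{Part (i).} Write $\epsilon=\eps(0)$. At $\tau=0$ we have $m_i=O(\epsilon)$, and \eqref{energy} gives $m_1+m_2=O(\epsilon^2)$. By \eqref{mono} and \eqref{tube}, $\Lambda_i(0)=O(\epsilon^2)$. Therefore
\[
E_i-M=O(\epsilon),\qquad E_1+E_2-2M=O(\epsilon^2).
\]
As long as $\eps\le\delta_0$, substitute $m_i=E_i-M-\Lambda_i$ in \eqref{energy}. With $\Lambda=\Lambda_1+\Lambda_2$ this gives
\[
q^THq+\alpha_1\dot R^2+\alpha\Lambda\le C\epsilon^2+C(|q|^3+|\dot R|^3)+C(\epsilon+\Lambda)(\epsilon+\Lambda+|q|+|\dot R|).
\]
Here $|q|$, $|\dot R|$ and $\Lambda$ are $O(\delta_0)$, the $\Lambda_i$ are nonnegative, and $H$ is positive definite. For small $\delta_0$ the error terms can be absorbed, leaving
\[
|q|^2+\dot R^2+\Lambda\le C\epsilon^2 .
\]
Lemma~\ref{apriori} now gives $\eps(\tau)\le C\epsilon$. If $C\epsilon<\delta_0$, then $\eps$ never reaches $\delta_0$, and by Lemma~\ref{local} the solution is global.

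\textit{Part (ii).} By Lemma~\ref{limit}, every limit point of $\zeta$ is a static throat with masses $M_i^\infty$. It is thus a critical point of \eqref{crit} for these masses. As $H$ is invertible, there is only one such point near $q=0$. So $\zeta$ converges and $\dot R\to0$. Let $(y_i^\infty,\mu_i^\infty)$ be the corresponding static exteriors.

Fix a large $r_1$. The function $\M(\tau,r_1)-M_i(\tau)$ is comparable to $\int_R^{r_1}\chi^2dr$, so it is integrable in $\tau$ by \eqref{mor}. It is Lipschitz in $\tau$, by \eqref{mono} and the boundedness of $\chi$ and $\bar\chi$. Hence it tends to zero.

Now apply \eqref{gron} and Gronwall's inequality with $(y_i^\infty,\mu_i^\infty,M_i^\infty)$ in place of $(y_0,\mu_0,M)$. This gives uniform convergence on $[R,r_1]$. Beyond $r_1$, all the functions $y_i,\mu_i,y_i^\infty,\mu_i^\infty$ vary by at most $Cr_1^{-1/2}$. Letting $r_1\to\infty$ proves (ii).

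\textit{Part (iii).} Choose a small $q$ with $q^THq<0$ along an eigenvector, and set $\dot R=0$. On both cones take the static solution through $q$ whose mass $E$ solves $\hat\Pi(q,E)=B(q)$. Then $\eps(0)=O(|q|)$, and $E<M$ by \eqref{energy}. By uniqueness the solution is mirror symmetric. Equation \eqref{energy} then gives
\[
0\le\Lambda_i\le M-M_i\le C(|q|^2+\dot R^2).
\]

Suppose that $|q|+|\dot R|\le\delta_*$ for as long as the solution exists. For small $\delta_*$, Lemmas~\ref{local} and \ref{apriori} show that the solution is global, with $\eps\le\delta_0$. Take a limit from Lemma~\ref{limit}. It has $m_1=m_2\le E-M<0$, and $|m|\le C(|q|^2+\dot R^2)$.

If $H_{12}\ne0$, the limit is static. The gradient of \eqref{crit} vanishes, so $Hq=O(|q|^2)$. This forces $q=0$ and hence $m_i=0$, a contradiction.

If $H_{12}=0$, then $H_{11}H_{22}\neq0$. Put $b=\rho-a$. Equation \eqref{G} gives $\xi=O(b^2+\dot R^2)$, so \eqref{energy} becomes
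\[
2\alpha m_1=H_{11}b^2+\alpha_1\dot R^2+O(|b|^3+|\dot R|^3).
\]
Since $m_1$ is a negative constant, we must have $H_{11}<0$ and $|\dot R|\le C|b|$, with $|b|$ bounded away from zero. Equations \eqref{J3}, \eqref{K1} and \eqref{dPi} give
\[
R^2\ddot R/\Pi_1=B_R-\hat\Pi_R+O(\dot R^2)=-(R_0/a)H_{11}b+O(b^2).
\]
So $\ddot R$ has a fixed sign and is bounded away from zero for all time. This contradicts the boundedness of $\dot R$. \proofend

\subsection{Barotropic shells and the role of the dilaton charge}

The simplest way to satisfy \eqref{eq} is an exponential coupling,
\begin{equation}
\sigma=e^{\gamma(\phi-\phi_0(R_0))}\hat\sigma(n),\qquad \gamma=-\Sigma/a,\label{exp}
\end{equation}
where the value of $\gamma$ is forced by \eqref{eq}. Let $\hat\sigma$ describe a barotropic gas $p=\psi(\sigma)$ through $(\sigma_0,p_0)$. Its squared sound speed at fixed dilaton is $c_s^2=d\psi/d\sigma$, evaluated at $\sigma_0$. This differs from the slope $dp/d\sigma$ along the frozen profile, which is the parameter used in \cite{Eiroa}. In the rest of this section all functions are evaluated at $\rho=a$.

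\begin{corollary}\label{cor}
Let
\begin{equation}
\vartheta=-\frac{J}{aJ'}>0,\qquad T=\frac{xh}{a^2}+\frac{c^2}{af}-(1-\vartheta)\frac{\Sigma^2fh}{a^3}.
\end{equation}
Then $T>0$. The DTSW with the shell \eqref{exp} is nonlinearly stable under spherical perturbations if
\begin{equation}
2c_s^2\,(x-2af)>T,\label{sharp}
\end{equation}
and nonlinearly unstable if the strict reverse inequality holds. If \eqref{sharp} holds and $\Sigma\ne0$, small perturbations converge to a static wormhole.
\end{corollary}

\noindent\textit{Proof.} Since $B_\phi=\gamma B$, Eqs.~\eqref{H} give
\[
H_{12}=\frac{\Sigma\sqrt f}{a},\qquad H_{22}=\frac{h\sqrt f}{a\vartheta}>0 .
\]
From $B_R=4\pi Rp$, $\sigma_R=-2(\sigma+p)/R$ and \eqref{eq}, we get
\[
B_{RR}=\frac{x-2c_s^2(x-2af)}{h\sqrt f}.
\]
Along the background $R'=\rho/R$, $\phi'=\Sigma/h$ and $(\hat\Pi_R)'=-c^2(fh)^{-3/2}$. Therefore
\begin{align*}
H_{11}&=R'\big[(\hat\Pi_R)'-R'B_{RR}-\gamma\phi'B_R\big]+\phi'H_{12}\\
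&=\frac{a^2}{h^2\sqrt f}\Big[2c_s^2(x-2af)-\frac{xh}{a^2}-\frac{c^2}{af}+\frac{\Sigma^2fh}{a^3}\Big].
\end{align*}
It follows that
\[
H_{11}-\frac{H_{12}^2}{H_{22}}=\frac{a^2}{h^2\sqrt f}\,\big[2c_s^2(x-2af)-T\big],
\]
and Theorem~\ref{main} applies. Finally, $fh\le x^2$ and $x\le a-|\Sigma|$ imply $\Sigma^2fh/a^3<xh/a^2$, so $T>0$. \proofend

\medskip
The factor $x-2af=\frac12h^2(f/h)'$ is positive inside the photon sphere and negative outside it. A stable shell of this class with $c_s^2>0$ must therefore lie inside the photon sphere.

For $\Sigma=0$, \eqref{sharp} reduces to the known Reissner-Nordstr\"om criterion \cite{ER,Eiroa}. By \eqref{V}, the test $V''>0$ is \eqref{sharp} with $\vartheta$ set to zero. Hence for every $\Sigma\ne0$ and every $a$ off the photon sphere there is an interval of values of $c_s^2$, of length
\[
\frac{\vartheta\,\Sigma^2fh}{2a^3|x-2af|},
\]
in which the potential test predicts stability but the wormhole is unstable.

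The dilaton charge can nevertheless help. If $\Sigma=0$ then $T\ge x$, so a stable shell with $c_s^2>0$ needs $c_s^2>1/2$. Now take an extremal dyon, for which $c=0$, $M+\Sigma=\sqrt2|Q|$ and $M-\Sigma=\sqrt2|P|$, with $QP\ne0$. Here $fh=x^2$ and $J=1/x+M^2/(3\rho x^2)$. As $a\to M$ we have $\vartheta\to0$, $x-2af=x+O(x^2)$ and $T=xh/a^2+O(x^2)$. The threshold in \eqref{sharp} tends to
\begin{equation}
c_s^2=\frac12\Big(1-\frac{\Sigma^2}{M^2}\Big)=\frac{2|QP|}{(|Q|+|P|)^2}.\label{ext}
\end{equation}
This tends to zero as the ratio of the charges becomes large. So for every $c_s^2\in(0,1]$ there are DTSWs with that sound speed to which Theorem~\ref{main}(ii) applies. By continuity the same holds for slightly non-extremal exteriors.

\subsection{The DTSW supported by the LBG}

For $\psi=\omega\sigma$ we have $c_s^2=\omega$. The parameters $\omega$ and $a$ are varied independently in \cite{OJ}, but \eqref{eq} ties them together:
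\[
\omega=\frac{p_0}{\sigma_0}=-\frac{x}{2af}.
\]
Using $x^2=fh+c^2$, and then $|\Sigma|\le M$, $fh\le x^2$ and $\vartheta>0$, we find
\begin{align*}
2\omega(x-2af)-T&=-M+\frac{\Sigma^2(a+x)}{a^2}-\frac{2c^2}{af}+(1-\vartheta)\frac{\Sigma^2fh}{a^3}\\
&\le-\frac{Mx^2}{a^2}+\frac{M^2x^2}{a^3}=-\frac{Mx^3}{a^3}<0 .
\end{align*}
With the coupling \eqref{exp}, the LBG wormhole is thus nonlinearly unstable for all charges and all throat radii.

\subsection{The DTSW supported by the CG}

For $\psi=\omega(1/\sigma-1/\sigma_0)+p_0$, equilibrium leaves $\omega$ free, and $c_s^2=-\omega/\sigma_0^2$. The stability condition \eqref{sharp} becomes
\begin{equation}
\omega\,(2af-x)>\frac{a^2f}{8\pi^2h^2}\,T .
\end{equation}
Every throat radius off the photon sphere has a half-line of stable values of $\omega$. These values are negative inside the photon sphere and positive outside it.

\subsection{The DTSW supported by the LogG}

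For $\psi=\omega\ln(\sigma/\sigma_0)+p_0$ we have $c_s^2=\omega/\sigma_0$, and \eqref{sharp} becomes
\begin{equation}
\omega\,(2af-x)>\frac{a\sqrt f}{4\pi h}\,T .
\end{equation}
The stable values again form a half-line, with the same signs as for the CG. For both gases, a perturbed stable throat comes to rest whenever $\Sigma\ne0$.

\section{Conclusion}

We have replaced the potential test for dyonic thin-shell wormholes by a theorem about the full nonlinear spherical dynamics. Whenever the explicit matrix \eqref{H} is invertible, the wormhole is stable exactly when that matrix is positive definite. Its off-diagonal entry couples the throat to dilaton radiation. This coupling makes the stable domain smaller than the potential test suggests, and it damps the oscillations inside that domain.

For exponentially coupled shells the criterion is the single inequality \eqref{sharp}. It excludes the linear barotropic gas and gives the exact domains for the Chaplygin and logarithmic gases. It also gives a precise form to the suggestion of \cite{OJ} that dilaton charge favors stability: the least admissible positive $c_s^2$ drops from $1/2$ to arbitrarily small values, as shown by \eqref{ext}.

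The result has limits. The charges, the particle number and the asymptotic dilaton are held fixed. We have not treated the case $\det H=0$ and have not obtained a rate of decay. The surface energy is negative, as in the earlier constructions. Most importantly, the theorem concerns spherical perturbations only. Nonspherical modes are known to destabilize other self-gravitating fluid shells \cite{PSP}, and we make no claim of stability against them.

\end{document}
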